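\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par\medskip}
\newcommand{\proof}{\par\noindent{\bf Proof\/: }}
\newcommand{\OPT}{\mathit{OPT}}

\title{Truth Revelation in Almost Efficient Auctions of Plentiful Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
When the capacities of a network with $m$ edges exceed the demands by a
factor of order $\log m$, unsplittable flow can be optimized almost
perfectly. Randomized truthful mechanisms do as well, but the best ratio
known for deterministic ones is $e/(e-1)$. Azar, Gamzu and Gutner, who
obtained it, left open whether a deterministic truthful approximation
scheme exists. We show that it does: capacities of order
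$\epsilon^{-2}\log m$ suffice for a fraction $1-\epsilon$ of the optimal
welfare, in polynomial time. We prove a sufficient condition for
monotonicity that permits an arbitrary rounding of a fractional solution.
We then consider combinatorial auctions among $n$ bidders with arbitrary
monotone valuations. For these we give a deterministic truthful
approximation scheme when the number of copies of each good is at least a
fixed polynomial in the number of goods, $\log n$ and $1/\epsilon$.
\end{abstract}

\section{Introduction}

In many markets every good is plentiful compared with the needs of any one
buyer. A link in a network, for example, carries many connections. The
optimization problem is then almost easy: one solves a linear program and
rounds its solution~\cite{RT}. The rounding may even be done
deterministically~\cite{Rag}.

Incentives make this harder. Lehmann, O'Callaghan and Shoham~\cite{LOS}
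showed that an approximate allocation among single-minded bidders can be
made truthful if it is monotone, that is, if a winner who asks for less or
offers more remains a winner. A deterministic rounding procedure offers no
such guarantee. The deterministic mechanisms for these markets have
therefore been greedy, and they lose a constant fraction of the welfare
however large the supply.

We show that this loss is unnecessary. Our mechanism rests on two facts:
\begin{itemize}
\item in a suitably smoothed relaxation, a bid is granted fractionally only
if its amount lies in a narrow range, determined by the goods requested and
the other bids, and
\item if amounts are rounded to a grid coarser than this range, the
fractional bids may be granted or denied in any way at all without harming
monotonicity.
\end{itemize}
The result, Theorem~\ref{the:main}, answers the question left open
in~\cite{AGG}. Theorem~\ref{the:complex} gives a similar guarantee for
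bidders with arbitrary valuations, at the cost of a much larger supply.

{\em Note}: Our mechanisms use neither randomness nor prior information,
and they never exceed the supply.

\section{A brief introduction to auctions of plentiful goods}

\subsection{Flows and bundles}

There are $m$ goods and $n$ bidders. The supply of good $e$ is
$c_e \geq B$, and no bidder needs more than one unit of any good. Until
section~\ref{sec:complex} each bidder has a single {\em request}. We
consider two markets.

In the {\em flow market} each bidder has a publicly known non-empty family
of {\em routes}, which are non-empty sets of goods. The family is either
listed explicitly, or consists of the paths between two given vertices of a
network, directed or not, whose edges are the goods. A request is a number
$d \in (0,1]$. To grant it is to provide $d$ units of every good on one
route, chosen by the auctioneer. Requests are ordered as numbers. This
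covers both problems of~\cite{AGG}: unsplittable flow with private demands
and values, and multi-unit auctions with known bundles and private values.

In the {\em bundle market} the goods wanted are private too. A request is a
non-empty set of at most $k$ goods, one unit of each, and requests are
ordered by inclusion.

\subsection{Efficiency and truthfulness}
\label{sec:history}

For $B = \Omega(\log m)$, Archer, Papadimitriou, Talwar and
Tardos~\cite{APTT} and Lavi and Swamy~\cite{LS} obtained ratio $1+\epsilon$
with randomized mechanisms that are truthful in a probabilistic sense.
Among deterministic mechanisms, Briest, Krysta and V\"ocking~\cite{BKV}
reached a ratio approaching $e$, and Azar, Gamzu and Gutner~\cite{AGG}
reached $(1+\epsilon)\,e/(e-1)$ for $B = \Omega(\epsilon^{-2}\log m)$. The
latter authors also proved that no algorithm in a broad greedy family
improves on $e/(e-1)$ for flows, and that none improves on $4/3$ even for
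arbitrarily large $B$. They left the existence of a monotone approximation
scheme open, and we know of no later improvement.

For arbitrary valuations the gap is wider. The mechanism of~\cite{LS} still
applies. The best deterministic ratio we know of, for a growing number of
goods and large $B$, is the $O(\log m)$ of Bartal, Gonen and
Nisan~\cite{BGN}. For a fixed number of goods, see~\cite{KTV}.

\section{Mechanism design for single-minded bidders}

A {\em bid} is a pair $\langle r,v\rangle$ of a request and an amount
$v>0$. A bidder of type $\langle r,v\rangle$ obtains value $v$ if he is
granted a request $r' \geq r$, and zero otherwise. His utility is his value
less his payment. A mechanism is {\em truthful} if bidding one's type
maximizes one's utility, whatever the other bids. We write $\OPT$ for the
largest total value of a feasible allocation. We assume $n \geq 2$, since a
lone bidder may be served for free.

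The following four properties are those of~\cite{LOS}. In each of them the
other bids are held fixed.
\begin{description}
\item[Exactness] A bidder is granted what he requested, or nothing.
\item[Monotonicity] If $\langle r,v\rangle$ is granted, so is every
{\em improvement} of it, i.e., every $\langle r',v'\rangle$ with
$r' \leq r$ and $v' \geq v$.
\item[Critical] A granted bid $\langle r,v\rangle$ pays $v_c(r)$, the
infimum of the amounts for which $r$ is granted.
\item[Participation] A denied bid pays nothing.
\end{description}

\begin{theorem}[\cite{LOS}; for flows, \cite{BKV}]
\label{the:los}
A mechanism with these four properties is truthful.
\end{theorem}
\proof
A truthful bidder of type $\langle r,v\rangle$ has utility
$\max(0,v-v_c(r))$. A lie yields positive utility only if it is granted
with some request $r' \geq r$. It then yields $v-v_c(r')$, and
$v_c(r') \geq v_c(r)$ by Monotonicity.
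\QED

\section{The smooth relaxation}
\label{sec:smooth}

Fix a rational $\epsilon \in (0,1/6]$. Put $\eta=\epsilon$ in the flow
market and $\eta=\epsilon/k$ in the bundle market. Let
\[
L=\ln (8m), \qquad \lambda = L/\epsilon, \qquad \delta=\eta/9 .
\]
Note that $L>2$ and $\delta \leq 1/54$. Until section~\ref{sec:complex} we
assume
\begin{equation}
\label{eq:B}
B \geq \lambda/\delta .
\end{equation}

We begin by rounding the bids, a familiar step in the design of monotone
algorithms~\cite{AAS,BKV}. For a set $S$ of goods, let $a(S)$ be the vector
with coordinates $1/c_e$ for $e \in S$ and $0$ elsewhere.

\begin{definition}
Let $\hat v$ be the largest integer power of $1+\eta$ not above $v$. The
{\em rounded bid} of $\langle r,v\rangle$ consists of a set $A$ of vectors
and an amount $w$.
\begin{itemize}
\item For a flow request $d$, let $\hat d$ be the least integer power of
$1+\eta$ not below $d$. Then $A=\{\hat d\,a(S) : S \mbox{ a route}\}$ and
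$w=\hat v$.
\item For a bundle $S$, $A=\{a(S)\}$ and $w=\hat v\,(1+\eta)^{-|S|}$.
\end{itemize}
\end{definition}
Every vector of $A$ is non-zero and lies in $[0,1/B]^m$.

A {\em fractional allocation} $x$ assigns a weight $x_{i,a} \geq 0$ to each
bidder $i$ and each $a \in A_i$, with $t_i=\sum_a x_{i,a} \leq 1$. Its
value is $W(x)=\sum_i w_i t_i$, and its load vector is
$\ell(x)=\sum_{i,a} x_{i,a}\,a$. Let $U$ be the largest value of a
fractional allocation all of whose loads are at most $1$.

\begin{lemma}
\label{le:U}
$U \geq (1-2\epsilon)\,\OPT$. An integral $x$ with loads at most $1$ gives
a feasible allocation for the original bids, of value at least $W(x)$.
\end{lemma}
\proof
For flows, multiply an optimal allocation by $1/(1+\eta)$. This gives
$U \geq \OPT/(1+\eta)^2$. For bundles, $U \geq \OPT/(1+\eta)^{k+1}$. Both
bounds are at least $(1-2\epsilon)\,\OPT$. For the second claim, rounding
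never lowers a request and never raises an amount.
\QED

We now replace the supply constraints by an exponential penalty, as is
customary for packing problems~\cite{GK}. Let
\[
\Phi(\ell)=\epsilon \sum_e \exp\bigl(\lambda(\ell_e-1+\epsilon)\bigr),
\qquad F(x)=\ln W(x)-\Phi(\ell(x)).
\]
The logarithm spares us any estimate of the scale of the amounts. A
{\em smooth optimum} is a fractional allocation that maximizes the concave
function $F$. Since $\ln W-\Phi(\ell)$ is strictly concave in $(W,\ell)$,
all smooth optima have the same value and the same loads.

\begin{lemma}
\label{le:smooth}
Let $W$ and $\ell$ be the value and the loads of a smooth optimum, and let
$g=\nabla\Phi(\ell)$. Then
\begin{enumerate}
\item $\ell_e \leq 1-\epsilon$ for every $e$,
\item $W \geq (1-3\epsilon)\,U$, and
\item $g \cdot a \leq \delta/6$ for every $a \in [0,1/B]^m$.
\end{enumerate}
\end{lemma}
\proof
We have $g_e=L\exp(\lambda(\ell_e-1+\epsilon))$. Scaling the optimum down
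does not increase $F$, and therefore $\sum_e g_e\ell_e \leq 1$. If
$\ell_e>1-\epsilon$, then $g_e\ell_e>5L/6>1$. This proves the first claim.

Multiply an allocation that defines $U$ by $1-2\epsilon$. Its penalty is
then at most $\epsilon m \exp(-L)=\epsilon/8$. Hence
$\ln W \geq \ln((1-2\epsilon)U)-\epsilon/8$, which gives the second claim.

The goods with $\ell_e \geq 1-2\epsilon \geq 2/3$ contribute at most $3/2$
to $\sum_e g_e$, and the others at most $L/8$. So $\sum_e g_e \leq L$, and
$g\cdot a \leq L/B \leq \epsilon\delta$ by~(\ref{eq:B}).
\QED

Fix a bidder $i$. Let $x^\circ$ be a smooth optimum of the auction without
him, with value $W^\circ$ and loads $\ell^\circ$. His {\em prices} and his
{\em cost} are
\[
p^i=W^\circ\,\nabla\Phi(\ell^\circ), \qquad
\pi_i=\min_{a\in A_i} p^i\cdot a .
\]
The prices are positive and do not depend on his bid. The next lemma shows
that they almost determine his fate in the full auction.

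\begin{lemma}
\label{le:narrow}
In every smooth optimum of the full auction, $t_i=0$ if $w_i<\pi_i$, and
$t_i=1$ if $w_i>(1+7\delta)\,\pi_i$.
\end{lemma}
\proof
Let $x$ be a smooth optimum, and put $\omega=w_i/W^\circ$ and
$\kappa=\pi_i/W^\circ$. By concavity,
\[
F(x)-F(x^\circ) \leq \frac{W(x)-W^\circ}{W^\circ}
-\nabla\Phi(\ell^\circ)\cdot(\ell(x)-\ell^\circ).
\]
If the weights of $i$ are deleted from $x$, the right-hand side becomes
non-positive, by the first-order condition for $x^\circ$. Therefore
\begin{equation}
\label{eq:upper}
F(x)-F(x^\circ) \leq t_i\,(\omega-\kappa).
\end{equation}
The left-hand side is non-negative, and the first claim follows.

Suppose now that $t_i<1$ and $\omega \geq \kappa$. We must show that
$\omega \leq (1+7\delta)\kappa$.

We first check that $\omega$ is small. A weight of $i$ can be increased,
and this does not increase $F$. So $w_i/W(x) \leq \delta/6$, by the third
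claim of Lemma~\ref{le:smooth}. By its first claim, the part of $x$ that
concerns the other bidders has loads at most $1$. By its second claim,
applied to the auction without $i$, that part has value at most
$W^\circ/(1-3\epsilon) \leq 2W^\circ$. Thus
$\omega \leq (\omega+2)\,\delta/6$, and $\omega \leq \delta/2$.

The constraint $t_i \leq 1$ is slack and $F$ is concave, so $x$ remains
optimal when this constraint is dropped. We may therefore compare $x$ with
the allocation obtained from $x^\circ$ by giving weight {\em two} to a
cheapest $a \in A_i$. Since $\lambda a_e \leq \delta$ for every $e$,
\[
\Phi(\ell^\circ+2a)-\Phi(\ell^\circ)
\leq 2\exp(2\delta)\,\nabla\Phi(\ell^\circ)\cdot a
= 2\exp(2\delta)\,\kappa .
\]
Together with~(\ref{eq:upper}), this gives
\[
\omega-\kappa \geq \ln(1+2\omega)-2\exp(2\delta)\,\kappa
\geq 2\omega-2\omega^2-2\exp(2\delta)\,\kappa .
\]
Hence $(1-\delta)\,\omega \leq (2\exp(2\delta)-1)\,\kappa \leq
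(1+5\delta)\,\kappa$, and so $\omega \leq (1+7\delta)\kappa$.
\QED

The prices may be irrational, but an approximation will do. Here and below,
programs over the paths of a network are written with one flow variable for
each bidder and directed edge. A solution is decomposed into polynomially
many paths, and its cycles, which only add load, are discarded.

\begin{lemma}
\label{le:compute}
From the rounded bids of the bidders other than $i$, one can compute
deterministically, in time polynomial in the input size and $1/\epsilon$, a
rational vector $\tilde p^i$ with
$p^i/(1+\delta) \leq \tilde p^i \leq p^i$.
\end{lemma}
\proof
Scale the amounts so that $U=1$ in the auction without $i$. By
Lemma~\ref{le:smooth} we may add the constraints $1/2 \leq W \leq 1$ and
$\ell_e \leq 1$. On this domain $\ln W-\Phi(\ell)$ has polynomially bounded
gradient, and is strongly concave in $(W,\ell)$ with modulus at least
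$\exp(-\lambda)$. The ellipsoid method~\cite{GLS} maximizes it to within
$\zeta$ in time polynomial in the input size and $\log(1/\zeta)$. This
locates $(W^\circ,\ell^\circ)$ to within $\sqrt{2\zeta\exp(\lambda)}$. Up
to a known constant, $\ln p^i_e$ is $\ln W^\circ+\lambda\ell^\circ_e$.
Taking $\log(1/\zeta)=O(\lambda+\log(1/\delta))$ and rounding down is
therefore enough.
\QED

\section{From fractions to allocations}

The next lemma is a form of Raghavan's deterministic rounding~\cite{Rag}.
We include a proof because we need it to respect the bids that are already
decided.

\begin{lemma}
\label{le:round}
Let $x$ have loads at most $1-\epsilon$ and value at least
$(1-3\epsilon)U$. One can compute deterministically, in polynomial time, an
integral allocation with loads at most $1$ and value at least
$(1-4\epsilon)U$, which grants every bid with $t_i=1$ and denies every bid
with $t_i=0$.
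\end{lemma}
\proof
Let $X$ be the random allocation in which, independently for each $i$, the
vector $a$ is chosen with probability $x_{i,a}$, and the bid is denied with
probability $1-t_i$. Put $\theta=2\lambda$ and
\[
Z=W(X)-4\epsilon U\sum_e \exp\bigl(\theta(\ell_e(X)-1)\bigr).
\]
Every $\theta a_e$ lies in $[0,\epsilon/4]$, and on this interval
$\exp(s) \leq 1+(1+\epsilon/2)s$. By independence,
\[
{\bf E}\,\exp\bigl(\theta(\ell_e(X)-1)\bigr)
\leq \exp\bigl(\theta(1+\epsilon/2)(1-\epsilon)-\theta\bigr)
\leq \exp(-L)=\frac{1}{8m}.
\]
So ${\bf E}\,Z \geq (1-7\epsilon/2)\,U$.

Fix the choices of the bidders in turn. Each time, take a choice of
positive probability that maximizes the conditional expectation of $Z$.
These expectations are sums of products of explicit factors, and
polynomially many bits keep the total error below $\epsilon U/2$. We end
with $W(X) \geq Z>(1-4\epsilon)U$.

Suppose the largest load is $s>1$. Then $X/s$ has loads at most $1$, so
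$W(X) \leq sU$. Since $4\epsilon\theta \geq 1$,
\[
Z \leq sU-4\epsilon U\bigl(1+\theta(s-1)\bigr) \leq (1-4\epsilon)U,
\]
a contradiction.
\QED

This procedure has no reason to be monotone: a bidder who raises his amount
changes all the conditional expectations. The prices $p^i$ create no such
problem, but they cannot decide the allocation by themselves.

\begin{example}
\label{ex:ties}
There are $B$ units of one good, and $2B$ bidders submit the same bid for
one unit. All of them face the same cost. A rule that only compares amount
with cost grants every bid or none.
\end{example}

\section{A sufficient condition for Monotonicity}

We shall let the prices decide the clear cases, and the rounding decide the
rest. Suppose that every bid has an integer {\em score}, which may depend
on the other bids. We consider three properties.
\begin{description}
\item[Coarseness] The set of granted bids depends only on the rounded bids.
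\item[Progress] With the other bids fixed, an improvement that changes a
bidder's rounded bid strictly increases his score.
\item[Obedience] Bids of positive score are granted, and bids of negative
score are denied.
\end{description}
Beyond Coarseness, nothing is required of the treatment of bids of score
zero.

\begin{theorem}
\label{the:scores}
Coarseness, Progress and Obedience imply Monotonicity.
\end{theorem}
\proof
By Obedience, a granted bid has score at least zero. Consider an
improvement of it. If the rounded bid is unchanged, the improvement is
granted by Coarseness. Otherwise its score is positive by Progress, and it
is granted by Obedience.
\QED

\section{A truthful approximation scheme}

\begin{definition}[Allocation Scheme]
\label{def:alloc}
Round the bids, and then proceed as follows.
\begin{enumerate}
\item For every $i$ compute $\tilde p^i$ by Lemma~\ref{le:compute}, the
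approximate cost $\tilde\pi_i=\min_{a\in A_i}\tilde p^i\cdot a$, and the
score $s_i=\lfloor \log_{1+\eta}(w_i/\tilde\pi_i)\rfloor$.
\item Maximize $W(x)$ over the fractional allocations with loads at most
$1-\epsilon$ that have $t_i=1$ whenever $s_i>0$ and $t_i=0$ whenever
$s_i<0$.
\item Round the solution by Lemma~\ref{le:round}. Give each winner his
declared request, on the route selected for him.
\end{enumerate}
\end{definition}

\begin{definition}[Payment Scheme]
\label{def:pay}
A denied bidder pays nothing. For a winner with request $r$, let $v_0$ be
the least amount for which $\langle r,v_0\rangle$ has score zero. He pays
$v_0$ if that bid would have been granted, and $(1+\eta)v_0$ otherwise.
\end{definition}

Our main result follows.

\begin{theorem}
\label{the:main}
Let $0<\epsilon \leq 1/6$. Assume that $B \geq 9\epsilon^{-2}\ln(8m)$ in
the flow market, or that $B \geq 9k\epsilon^{-2}\ln(8m)$ in the bundle
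market. The mechanism of Definitions~\ref{def:alloc} and~\ref{def:pay} is
deterministic and truthful, runs in time polynomial in the input size and
$1/\epsilon$, and yields a feasible allocation of value at least
$(1-6\epsilon)\,\OPT$.
\end{theorem}
\proof
The assumption on $B$ is~(\ref{eq:B}). If $s_i<0$, then
$w_i<\tilde\pi_i \leq \pi_i$. If $s_i>0$, then
\[
w_i \geq (1+\eta)\,\tilde\pi_i \geq \frac{1+9\delta}{1+\delta}\,\pi_i
> (1+7\delta)\,\pi_i .
\]
By Lemmas~\ref{le:smooth} and~\ref{le:narrow}, a smooth optimum therefore
satisfies all the constraints of step 2, and has value at least
$(1-3\epsilon)U$. So Lemma~\ref{le:round} applies in step 3. By
Lemma~\ref{le:U}, the outcome is feasible and has value at least
$(1-4\epsilon)(1-2\epsilon)\,\OPT$.

Exactness, Participation and Coarseness hold by construction. Obedience
follows from step 2 and Lemma~\ref{le:round}. For Progress, recall that
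$\tilde p^i$ does not depend on the bid of $i$. An improvement therefore
neither lowers $w_i$ nor raises $\tilde\pi_i$. If it changes the rounded
bid, then $\hat v$ grows, or $\hat d$ shrinks, or the bundle loses a good.
In each case $w_i/\tilde\pi_i$ grows by a factor of at least $1+\eta$, and
the score grows by at least one. Theorem~\ref{the:scores} now gives
Monotonicity.

For a fixed request, the amounts below $v_0$ have negative score, and those
from $(1+\eta)v_0$ up have positive score. The amounts in between all have
the same rounded bid. So the payment is the critical value, and
Theorem~\ref{the:los} gives truthfulness.

The allocation needs $n$ applications of Lemma~\ref{le:compute}, $n$
cheapest-route computations, linear programming and Lemma~\ref{le:round}.
Each payment needs one more run of the allocation scheme.
\QED

The supply required for flows is of the same order as in~\cite{AGG}. Note
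also that truthfulness is exact although the prices are approximate, since
a bidder has no influence on the error made in his own prices.

\begin{example}
In Example~\ref{ex:ties} all scores are equal. They cannot be positive,
since the outcome is feasible, nor negative, since it has positive value.
So they are zero, and the rounding selects almost $B$ winners. Suppose Red
loses. A raise that leaves his rounded amount unchanged has no effect. A
raise to the next power of $1+\eta$ makes him win, but he then pays that
power, which exceeds his value.
\end{example}

\section{Complex bidders}
\label{sec:complex}

We now let $G$ be a set of $m$ goods with $B$ copies each. Bidder $i$ may
receive any subset of $G$, and has an arbitrary monotone valuation $v_i$
with $v_i(\emptyset)=0$. A declared valuation is accessed by value queries
and by {\em demand queries}, which return a set maximizing
$v_i(S)-\sum_{e\in S}q_e$ for given prices $q \geq 0$. As usual in this
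model, truthfulness means that declaring one's valuation is optimal
whatever valuations the others declare. See~\cite{Qiu} for the difference
between this and dominant strategies in an interactive protocol.

A bidder now has too many ways to change his declaration for scores to be
of use. We shall instead offer him prices that do not depend on it at all.
The ties of Example~\ref{ex:ties} will be broken by adjusting prices as the
bidders buy in turn. To price a bidder we must then reproduce, without
using his declaration, the prices offered to those before him. We do this
by rounding estimated prices to a shifted grid. The idea comes from the
consensus estimates of Goldberg and Hartline~\cite{GH}, where the shift is
random; see also~\cite{AFG} for the removal of randomness from auctions.
Here the shift moves slowly along the list of bidders.

We may assume $n>B$, since otherwise everyone can receive $G$ for free. Fix
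a rational $\epsilon \in (0,1/100]$, put $\Lambda=\lceil \ln n\rceil$, and
assume
\begin{equation}
\label{eq:B2}
B \geq 100\,m^6\Lambda/\epsilon^9 .
\end{equation}
We shall use the parameters
\[
\tau=\frac{\epsilon^3}{m^2},\quad \gamma=\frac{\tau}{\Lambda},\quad
\sigma=\frac{\epsilon^3\gamma}{2m},\quad \rho=\frac{\epsilon^2}{m^2},\quad
b=(1-4\epsilon)B,
\]
and the ranks $K=\lfloor\epsilon B\rfloor$ and
$K'=\lfloor\epsilon^2B\rfloor$. We write $\|\cdot\|$ for the Euclidean norm
and $\chi_S$ for the indicator vector of $S$.

\subsection{Smooth demands}

For $y\in[0,1]^m$, let $\bar v_i(y)$ be the largest expected value of
$v_i(S)$ over the random sets $S$ with ${\bf E}\,\chi_S=y$. This function
is concave and monotone, and changes at rate at most $v_i(G)$ in each
coordinate. We smooth the demand by an entropy term, a standard device
(see~\cite{DHKN} for its use in mechanism design). Let
$\psi(y)=\sum_e (y_e-y_e\ln y_e)$. From $\ln s \leq s-1$, with
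$s=1/(ny_e)$, we get
\begin{equation}
\label{eq:psi}
0 \leq \psi(y) \leq \Lambda\|y\|_1+m/n .
\end{equation}
Let $u_i(p)$ be the maximum of $\bar v_i(y)-p\cdot y+\gamma\psi(y)$. The
unique maximizer $y_i(p)$ is the {\em smooth demand}. Its coordinates are
positive, since $\psi$ has infinite slope at zero. The function $u_i$ is
convex, with gradient $-y_i(p)$.

\begin{lemma}
\label{le:lip}
If $\|p-p'\|_\infty \leq \xi\gamma$ with $\xi \leq 1$, then
$\|y_i(p)-y_i(p')\|_1 \leq 2\xi\,\|y_i(p)\|_1$.
\end{lemma}
\proof
Call the two demands $y$ and $y'$, and put $D=\|y-y'\|_1$. Adding their
first-order conditions gives
\[
\gamma\sum_e (y_e-y'_e)(\ln y_e-\ln y'_e) \leq (p'-p)\cdot(y-y')
\leq \xi\gamma D .
\]
Each term of the sum is at least $2(y_e-y'_e)^2/(y_e+y'_e)$. By the
Cauchy-Schwarz inequality, the sum is at least $2D^2/(2\|y\|_1+D)$. Hence
$2D \leq \xi(2\|y\|_1+D)$.
\QED

The {\em clearing prices} of a set $N$ of bidders are the $p \geq 0$ that
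minimize
\[
\sum_{i\in N}u_i(p)+b\sum_e p_e+\frac{\epsilon B}{2}\,\|p\|^2 .
\]
At these prices the total smooth demand for $e$ is at most
$b+\epsilon Bp_e$, with equality if $p_e>0$.

\subsection{The mechanism}

For a price vector $P \geq 0$, the {\em trial run} of $P$ is the following
simulated sale. Start with $q_1=P$. For $t=1,\ldots,n$, let $S_t$ be the
answer of bidder $t$ to the demand query at $q_t$, and put
\[
f_t=\chi_{S_t}-y_t(P), \qquad q_{t+1}=\max(0,\,q_t+\tau f_t),
\]
the maximum being taken in each coordinate. This is online gradient
descent~\cite{Zin}. Note that $q_t$ depends only on $P$ and on the bidders
before $t$.

\begin{definition}
\label{def:complex}
For each bidder $i$, let $H_i$ and $h_i$ be the $K$-th and the $K'$-th
largest of the values $v_t(G)$, $t \neq i$. If $h_i=0$, he gets no price
list. Otherwise, take $h_i$ as the unit of money and do the following.
\begin{enumerate}
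\item Find the clearing prices $p'$ of all bidders except $i$.
\item For every good $e$, compute
$z'_e=p'_e/\sigma+\sum_{t<i}\|y_t(p')\|_1/(mB)$.
\item If some $z'_e$ is within $\rho$ of an integer, $i$ gets no price
list. Otherwise his price list is the vector $q_i$ of the trial run of
$\sigma\lfloor z'\rfloor$.
\end{enumerate}
Bidder $i$ buys the set he demands at his price list, or nothing if he has
none. If buying $G$ for $H_i$ gives him strictly more utility, he does that
instead.
\end{definition}

We analyze the mechanism with exact arithmetic, and account for precision
at the end. Rank the bidders by decreasing $v_i(G)$, and let $H$ and $h$ be
the values at ranks $K$ and $K'$. Then $\OPT \geq KH$ and $\OPT \geq K'h$.
A bidder is {\em regular} if he is not among the first $K'$ in this
ranking. Every regular bidder has $h_i=h$.

For the next two lemmas, assume $h>0$ and take $h$ as the unit of money.
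Let $p^*$ be the clearing prices of all the bidders, and put
$y^*_t=y_t(p^*)$.

\begin{lemma}
\label{le:clear}
The following hold.
\begin{enumerate}
\item $p^*_e \leq 2$ and $\sum_t y^*_{t,e} \leq (1-2\epsilon)B$ for every
$e$.
\item $\sum_t \bar v_t(y^*_t) \geq (1-4\epsilon)\,\OPT-3\epsilon^3B$.
\item The clearing prices $p'$ without any one bidder satisfy
$\|p'-p^*\| \leq \sqrt m/(\epsilon B)$.
\end{enumerate}
\end{lemma}
\proof
If $v_t(G) \leq 1$, the first-order condition for lowering $y_e$ gives
$\gamma\ln y^*_{t,e} \leq 1-p^*_e$. So if $p^*_e>2$, each such bidder
demands at most $1/n$ of $e$. The total demand is then at most $K'+1<b$,
which is impossible at a positive price. The first claim follows.

Let $O_t$ be the bundles of an optimal allocation. Comparing $y^*_t$ with
$(b/B)\chi_{O_t}$ gives
\[
\bar v_t(y^*_t)-p^*\cdot y^*_t+\gamma\psi(y^*_t)
\geq \frac bB\,\bigl(v_t(O_t)-p^*\cdot\chi_{O_t}\bigr).
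\]
Sum over $t$. The price terms total at least $b\sum_e p^*_e$ on the left,
and at most that on the right. By~(\ref{eq:psi}), the entropy terms total
at most $\gamma(\Lambda mB+m) \leq 3\epsilon^3B$. This proves the second
claim.

The objective without $i$ is strongly convex with modulus $\epsilon B$.
Adding the first-order conditions at $p'$ and $p^*$ gives
$\epsilon B\,\|p^*-p'\|^2 \leq y^*_i\cdot(p^*-p')$, and
$\|y^*_i\| \leq \sqrt m$.
\QED

The next lemma shows that a trial run follows the smooth demands on every
stretch of the list. This will allow us to piece several runs together.

\begin{lemma}
\label{le:trial}
Let $P \geq 0$ and $\|P-p^*\|_\infty \leq \sigma$. Then
$\gamma\sum_t\psi(y_t(P)) \leq 3\tau mB$. Moreover, in the trial run of
$P$, for every interval $I$ of consecutive bidders:
\begin{enumerate}
\item $\sum_{t\in I}f_t$ is bounded above, coordinate by coordinate, by a
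vector of norm at most $8\sqrt{mB}$, and
\item $\sum_{t\in I}v_t(S_t) \geq
\sum_{t\in I}\bar v_t(y_t(P))-24m\sqrt B-12\tau mB$.
\end{enumerate}
\end{lemma}
\proof
Write $y_t=y_t(P)$. By Lemmas~\ref{le:lip} and~\ref{le:clear},
$\sum_t\|y_t\|_1 \leq 2mB$, and~(\ref{eq:psi}) gives the bound on the
entropy. The optimality of $S_t$ at $q_t$, and that of $y_t$ at $P$, give
\begin{equation}
\label{eq:two}
q_t\cdot f_t \leq v_t(S_t)-\bar v_t(y_t) \leq P\cdot f_t+\gamma\psi(y_t).
\end{equation}
Taking the maximum with zero does not increase the distance to a
non-negative vector. Therefore, by~(\ref{eq:two}),
\[
\|q_{t+1}-P\|^2 \leq \|q_t-P\|^2+2\tau\gamma\psi(y_t)+\tau^2\|f_t\|^2 .
\]
Put $D=\max_t\|q_t-P\|/\tau$ and $Q=\sum_t\|f_t\|^2$. Summing gives
$D^2 \leq 6mB+Q$.

Since $f_t \leq (q_{t+1}-q_t)/\tau$, we have
$\sum_t|S_t| \leq 2mB+\sqrt m\,D$. Since
$\|f_t\|^2 \leq |S_t|+\|y_t\|_1$, we get $Q \leq 4mB+\sqrt m\,D$. Thus
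$D^2 \leq 10mB+\sqrt m\,D$. It follows that $D \leq 4\sqrt{mB}$ and
$Q \leq 8mB$.

Let $q$ and $q'$ be the prices just before and just after $I$. Then
$\sum_{t\in I}f_t \leq (q'-q)/\tau$, a vector of norm at most $2D$. This is
the first claim.

For the second claim, sum the inequality
$\|q_{t+1}\|^2 \leq \|q_t\|^2+2\tau\,q_t\cdot f_t+\tau^2\|f_t\|^2$ over
$I$. We obtain
\[
\sum_{t\in I}q_t\cdot f_t
\geq \frac{\|q'\|^2-\|q\|^2}{2\tau}-\frac{\tau Q}{2}
\geq -2\|P\|D-\frac{\tau D^2}{2}-\frac{\tau Q}{2}.
\]
We conclude by $\|P\| \leq 3\sqrt m$ and the left half of~(\ref{eq:two}).
\QED

\begin{theorem}
\label{the:complex}
Under assumption~(\ref{eq:B2}), the mechanism of
Definition~\ref{def:complex} is deterministic and truthful for arbitrary
monotone valuations. It yields a feasible allocation of value at least
$(1-100\epsilon)\,\OPT$, and it can be run in polynomial time with value
and demand queries.
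\end{theorem}
\proof
The options of a bidder and their prices depend only on the other
declarations, and he receives a best option. So the mechanism is truthful.
Payments are non-negative and $H_i \leq H$, so each bidder obtains value at
least $v_i(G)-H$. Only the first $K$ bidders in the ranking can strictly
prefer to buy $G$ for $H_i$. If $h=0$, then $H=0$ and the regular bidders
receive nothing, so the outcome is feasible and optimal. Assume from now on
that $h=1$.

{\em An ideal allocation.} Put
\[
\alpha_i=\frac{1}{mB}\sum_{t<i}\|y^*_t\|_1, \qquad
z_{i,e}=\frac{p^*_e}{\sigma}+\alpha_i, \qquad
P_i=\sigma\lfloor z_i\rfloor .
\]
The numbers $\alpha_i$ increase with $i$ and lie in $[0,1]$. So
$\|P_i-p^*\|_\infty \leq \sigma$, and each coordinate of $P_i$ changes at
most once. The list therefore splits into at most $m+1$ intervals on which
$P_i$ is constant. Let $T_i$ be the set that $i$ demands in the trial run
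of $P_i$. By Lemma~\ref{le:lip},
\begin{equation}
\label{eq:dev}
\sum_i\|y_i(P_i)-y^*_i\|_1 \leq \frac{2\sigma}{\gamma}\,mB=\epsilon^3B .
\end{equation}

Let $i$ be regular. By Lemmas~\ref{le:lip} and~\ref{le:clear}, the vector
$z'$ computed for him satisfies
\[
|z'_e-z_{i,e}| \leq \frac{\sqrt m}{\epsilon B}
\Bigl(\frac1\sigma+\frac2\gamma\Bigr)
\leq \frac{4m^{7/2}\Lambda}{\epsilon^7B} \leq \frac{\rho}{25}.
\]
If he gets a price list, then $\lfloor z'\rfloor=\lfloor z_i\rfloor$, and
he buys either $T_i$ or $G$. If he gets none, then some $z_{i,e}$ is within
$2\rho$ of an integer. Call a bidder with this last property
{\em borderline}.

{\em Feasibility.} By Lemmas~\ref{le:clear} and~\ref{le:trial}
and~(\ref{eq:dev}), the number of sets $T_i$ that contain a given good is
at most
\[
(1-2\epsilon)B+\epsilon^3B+8(m+1)\sqrt{mB} \leq (1-\epsilon)B .
\]
Apart from the first $K \leq \epsilon B$ bidders in the ranking, everyone
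receives $T_i$ or nothing. So the supply suffices.

{\em The value of the ideal allocation.} The optimality of $y_i(P_i)$ gives
\[
\bar v_i(y_i(P_i)) \geq \bar v_i(y^*_i)-3\,\|y_i(P_i)-y^*_i\|_1
-\gamma\psi(y_i(P_i)).
\]
Summed over $i$, the last two terms lose at most
$3\epsilon^3B+3(m+1)\tau mB \leq 9\epsilon^3B$. The second claim of
Lemma~\ref{le:trial}, applied to each interval, loses at most
$(m+1)(24m\sqrt B+12\tau mB) \leq 25\epsilon^3B$ more. By
Lemma~\ref{le:clear}, and since $\OPT \geq K' \geq \epsilon^2B/2$,
\[
\sum_i v_i(T_i) \geq (1-4\epsilon)\,\OPT-37\epsilon^3B
\geq (1-78\epsilon)\,\OPT .
\]

{\em The value of the actual allocation.} A bidder obtains less than
$v_i(T_i)$ only if $T_i \neq \emptyset$ and he is borderline or not
regular. His shortfall is then at most $H$.

The borderline bidders are covered by at most $2m$ intervals, two for each
good. On each of these $\alpha_i$ varies by at most $4\rho$, so the numbers
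$\|y^*_i\|_1$ total at most $4\rho mB+m$. The union of these intervals
splits into at most $3m$ intervals on which $P_i$ is constant.
By~(\ref{eq:dev}) and the first claim of Lemma~\ref{le:trial}, the sum of
$|T_i|$ over the borderline bidders is at most
\[
2m(4\rho mB+m)+\epsilon^3B+24m^2\sqrt B \leq 9\epsilon^2B .
\]
So at most $10\epsilon^2B$ bidders fall short. Since
$\OPT \geq \epsilon BH/2$, they lose at most $20\epsilon\,\OPT$ in all. The
value obtained is at least $(1-98\epsilon)\,\OPT$.

{\em Computation.} The number $\bar v_t(y)$ is the value of a linear
program whose dual is separated by a demand query~\cite{BN}. Smooth demands
and clearing prices are optima of strongly concave or strongly convex
functions. The ellipsoid method~\cite{GLS} therefore finds them to
polynomially many bits in polynomial time.

We compute $z'$ to within $\rho/2$, from the other declarations only. The
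argument above needed only $|z'_e-z_{i,e}| \leq \rho$. In the trial runs we
replace $y_t(P)$ by a point of $[0,1]^m$ within
$\tau/(n(3+v_t(G)))$ of it in the norm $\|\cdot\|_1$. This point is
produced by a fixed routine from $v_t$, $P$ and the unit of money. So the
trial run of $P$ is the same for all regular bidders, and no bidder
influences his own prices. The replacement changes each sum of smooth
demands, of their values, or of the entropy terms in~(\ref{eq:two}) by at
most $\tau$. The bounds above have room for this, with $100\epsilon$ in
place of $98\epsilon$.
\QED

\section{Conclusion and future work}

For unsplittable flow, and for multi-unit auctions with known bundles, a
logarithmic supply lets a deterministic truthful mechanism come arbitrarily
close to efficiency. The same holds for private bundles of bounded size.
The rounding procedure need not be monotone, as long as any improvement it
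can see takes a bid out of its hands.

Two questions remain open. For private bundles of unbounded size,
Theorem~\ref{the:main} requires a supply that grows with the size, and we
do not know whether a logarithmic supply suffices. For arbitrary valuations
we have not tried to optimize the exponents in~(\ref{eq:B2}). Our analysis
pieces together up to $m+1$ trial runs, and a supply much smaller than $m$
seems to call for another idea.

\end{document}
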